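\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\rr}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sch}{\mathsf P}
\newcommand{\Hs}{\mathsf H}
\newcommand{\ag}{\widetilde g}
\newcommand{\an}{\widetilde\nabla}
\newcommand{\del}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
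\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]

\begin{document}

\title[Prescribing the obstruction tensor]{Prescribing the ambient obstruction tensor\\ with given conformal holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leistner and Lischewski proved that the Fefferman--Graham obstruction tensor takes its values in the conformal holonomy distribution $\cE$. We prove a converse, for every conformal holonomy algebra in every signature and every even dimension $n\ge4$. Where $\cE$ has minimal rank, each trace-free symmetric tensor with image in $\cE$ is a value of the obstruction tensor of a metric with the same holonomy algebra. At all other points the obstruction tensor vanishes to second order. In the real analytic category we determine the constant ranks that are possible for each holonomy algebra. Unless this algebra is $\so(p+1,q+1)$ or $\spin(3,4)$, we show that locally the obstruction tensor can be prescribed to be any analytic divergence-free section of $S^2\cE$.
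\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of even dimension $n\geq4$, and let $c=[g]$ be a conformal class of metrics of signature $(p,q)$ on $M$. This article concerns two invariants of $c$, one coming from the ambient metric and one from tractor calculus.

The first is the \emph{ambient obstruction tensor} $\cO$ of Fefferman and Graham \cite{FG}. It obstructs the existence of a smooth ambient metric that is Ricci-flat to infinite order, and for $n=4$ it is the Bach tensor. It is symmetric, trace-free and divergence-free. We raise both indices and regard it as a section of $S^2TM$.

The second is the \emph{conformal holonomy algebra} $\hol(M,c)\subset\so(p+1,q+1)$, the holonomy algebra of the normal tractor connection. At each point $x$ the tangent space is identified with the summand $\fg_1$ of the grading $\so(p+1,q+1)=\fg_{-1}\oplus\fg_0\oplus\fg_1$. Leistner and Lischewski \cite{LL} introduced the \emph{conformal holonomy distribution}
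\[
\cE_x=\hol_x(M,c)\cap\fg_1\subset T_xM .
\]
Their main theorem says that the image of $\cO_x$ lies in $\cE_x$, that is,
\begin{equation}\label{LL}
\cO_x\in S^2_0\cE_x ,
\end{equation}
where the subscript $0$ means trace-free. It also says that this image is totally lightlike when the holonomy algebra is proper, so that $\rk\cO\le\min(p,q)$ in that case.

The dimension of $\cE_x$ may vary with $x$. Its minimum
\[
e=\min_{x\in M}\dim\cE_x
\]
depends only on the holonomy algebra and is attained on an open dense set. We call the points of this set \emph{regular} and the others \emph{singular}.

The strongest refinement of \eqref{LL} that we know is due to Hammerl \cite{H1}. He showed that a nonzero obstruction tensor generates an ideal which depends only on the holonomy algebra, and he classified these ideals. He deduced that proper holonomy and $\cO\not\equiv0$ lead, locally on a dense set, to a Fefferman, Bryant or Walker structure, and that the resulting rank bounds are sharp for irreducible holonomy. The same paper classifies the irreducible and the Lorentzian conformal holonomy algebras. Obstruction tensors of particular Bryant and Walker structures had been computed in \cite{ALN,ALLN}.

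We ask which obstruction tensors occur for an \emph{arbitrary} conformal holonomy algebra. Since the reducible algebras are not classified in general signature, a list of examples cannot answer this. Call a metric $g'$ on a connected open neighbourhood $M'$ of $x$ \emph{holonomy equivalent to $g$ at $x$} if $\hol(M',[g'])$ is conjugate to $\hol(M,c)$ under $\mathbf O(p+1,q+1)$, and moreover $g'_x=g_x$ and $\cE'_x=\cE_x$. Here and below, primes mark the objects belonging to $g'$. Our first result gives the exact set of possible values of $\cO$.

\begin{Theorem}\label{values}
Let $(M,c)$ be a smooth conformal manifold of even dimension $n\ge4$, let $g\in c$ and $x\in M$.
\begin{enumerate}[\rm(1)]
\item If $x$ is singular, then $\cO$ and $\nabla\cO$ vanish at $x$.
\item If $x$ is regular, then for every $B\in S^2_0\cE_x$ there is a metric $g'$, holonomy equivalent to $g$ at $x$, with $\cO'_x=B$. If $e\neq1$, one can take $M'=M$ and $g'=g$ outside an arbitrarily small neighbourhood of $x$.
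\end{enumerate}
In particular, for every conformal holonomy algebra the optimal bound for the rank of the obstruction tensor is $e$.
\end{Theorem}

So $\cO$ vanishes exactly at the points where \eqref{LL} allows extra room, or on a larger set, while at regular points \eqref{LL} cannot be improved. For real analytic structures we can control $\cO$ on an open set.

\begin{Theorem}\label{constrank}
In Theorem~\ref{values}(2), suppose that $g$ is real analytic. Then on some neighbourhood of $x$ one can choose $g'$ real analytic and such that $\cO'$ has constant rank.
\end{Theorem}

\begin{Corollary}\label{pairs}
Let $\fh$ be the holonomy algebra of a real analytic conformal manifold of even dimension $n\geq4$. There is a real analytic conformal manifold with holonomy algebra $\fh$ and with obstruction tensor of constant rank $r$ if and only if $0\le r\le e$, with the single exception that $r=1$ does not occur in definite signature.
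\end{Corollary}

For all proper holonomy algebras but one, the whole tensor field can be prescribed. Thus \eqref{LL} and $\dv\cO=0$ are the only local restrictions.

\begin{Theorem}\label{field}
Let $g$ be a real analytic metric in even dimension $n\ge 4$ whose conformal holonomy algebra is neither $\so(p+1,q+1)$ nor $\spin(3,4)\subset\so(4,4)$. Let $B$ be an analytic divergence-free section of $S^2\cE$ near a regular point $x$. Then there is an analytic metric $g'$, holonomy equivalent to $g$ at $x$, such that $\cE'=\cE$ and $\cO'=B$ on a neighbourhood of $x$.
\end{Theorem}

For $\spin(3,4)$ this statement is false, because $\cE$ then determines the metric up to a factor \cite{Bryant,LL}. For $\so(p+1,q+1)$ there is no holonomy reduction, and we claim nothing beyond Theorems~\ref{values} and~\ref{constrank}.

Our main tool is a family of deformations that change the tractor connection only within Hammerl's ideal. The part of the holonomy that is not classified then plays no role. The deformations draw on Fefferman's approximate solutions of the Monge--Amp\`ere equation \cite{Fef}, on Bryant's structure equations \cite{Bryant}, on the divergence-free perturbations of Walker metrics used in \cite{ALLN}, and on potentials for null K\"ahler metrics as in \cite{Dun}. We pass from formal to analytic solutions as in DeTurck's work on prescribed Ricci curvature \cite{DeT}. For CR hypersurfaces, local solutions of $\cO=0$ go back to Graham \cite{Gra}. A divergence equation for symmetric tensors on $\cE$ also appears in \cite{H2}, where it governs the choice of ambient metric for a fixed obstruction-flat conformal structure. Here it is the conformal structure that varies.

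Section~\ref{prelim} collects the background. In Section~\ref{distr} we describe the holonomy algebras with $e>0$ and prove Theorem~\ref{values}(1). The deformations are constructed in Section~\ref{deform} and applied to the obstruction tensor in Section~\ref{appl}.

\section{Tractors, ambient metrics and formal solutions}\label{prelim}

\subsection{Conventions}
We use the metric to identify vectors with $1$-forms and $2$-tensors with endomorphisms, and we sum over repeated indices. Bivectors act by $(a\wedge b)z=\langle a,z\rangle b-\langle b,z\rangle a$. We write $\nabla$, $R$, $W$ and $\Sch$ for the Levi-Civita connection and the Riemann, Weyl and Schouten tensors. Further, $C(X,Y)=(\nabla_X\Sch)Y-(\nabla_Y\Sch)X$ and $\Delta=\nabla^i\nabla_i$.

Coordinates $y$ centred at $x$ identify a neighbourhood of $x$ with an open set in $T_xM$. When applied to homogeneous Taylor terms, the operators $\Delta$, $\dv$ and $\tr$ refer to the constant metric $g_x$.

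\subsection{The tractor connection}
The standard tractor bundle $\cT$ carries a metric $\langle\cdot,\cdot\rangle$ and a lightlike line bundle $\cI$, see \cite{BEG}. A metric $g\in c$ gives a splitting $\cT=\rr s_-\oplus TM\oplus\rr s_+$, in which $s_\pm$ are lightlike, $\langle s_-,s_+\rangle=1$ and $\cI=\rr s_-$. We have $\fg_1=s_-\wedge TM$ and $\fg_{-1}=s_+\wedge TM$. The normal tractor connection and its curvature are
\begin{equation}\label{tractor}
\nabla^{nc}_Y=\nabla_Y+s_+\wedge Y+s_-\wedge\Sch Y,\qquad
R^{nc}(X,Y)=W(X,Y)+s_-\wedge C(X,Y),
\end{equation}
where $\nabla s_\pm=0$.

The holonomy algebras form a parallel subbundle $\hol\subset\so(\cT)$. By the Ambrose--Singer theorem it is the smallest parallel subbundle containing the values of $R^{nc}$. For analytic structures, $\hol_x$ is spanned by the iterated covariant derivatives at $x$ of the sections $R^{nc}(X,Y)$, see \cite[Ch.~II]{KN}.

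The following fact is known from the study of unitary holonomy \cite{CG10,Lei}.

\begin{Lemma}\label{special}
If $J\in\Gamma(\so(\cT))$ is parallel, then $\tr(JA)=0$ for all $A\in\hol$.
\end{Lemma}

\begin{proof}
Let $s_+\wedge V$ and $J_0$ be the components of $J$ in $\fg_{-1}$ and $\so(TM)$. By \eqref{tractor}, $\nabla V-J_0$ is a multiple of the identity. In particular $V$ is a conformal vector field. The curvature annihilates $s_-$, hence also $Js_-$. Therefore $W(X,Y)V=0$ and $g(C(X,Y),V)=0$. Since $\dv W$ is a multiple of $C$, the divergence of the first equation gives $\tr(J_0W(X,Y))=0$. So $\tr(JR^{nc}(X,Y))=0$, and the Ambrose--Singer theorem applies.
\end{proof}

\subsection{Ambient metrics and the obstruction tensor}\label{ambsec}
Let $\ag$ be a metric near the cone of metrics in $c$. Assume that it is homogeneous of degree two, that it restricts to the tautological tensor on the cone, and that the Euler field is a gradient. By \cite{CG03}, its Levi-Civita connection $\an$ induces $\nabla^{nc}$ if and only if $\Ric(\ag)$ vanishes on pairs of vectors tangent to the cone. For a metric in normal form,
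\begin{equation}\label{normalform}
\ag=2\,dt\,d(\rho t)+t^2g_\rho ,
\end{equation}
this condition reads $\dot g_0=2\Sch$, where the dot denotes $\del_\rho$. Along $M=\{t=1,\rho=0\}$ one then identifies $\del_t$ with $s_-$ and $\del_\rho$ with $s_+$.

The tensor $\cO$ is given by a differential operator of order $n$ in $g$. Up to a nonzero constant, its leading part is $\Delta^{n/2-2}(\Delta\Sch-\nabla^2\tr\Sch)$, see \cite[Ch.~3]{FG}. Hence there is a constant $a_n\ne0$ such that, for each trace-free and divergence-free homogeneous polynomial tensor $h$ of degree $m\geq n$,
\begin{equation}\label{symbol}
g'=g+h+O(|y|^{m+1})\quad\Longrightarrow\quad
\cO'=\cO+a_n\Delta^{n/2}h+O(|y|^{m-n+1}).
\end{equation}

Replacing $g$ by $\Omega^2g$ multiplies $\cO\in\Gamma(S^2TM)$ by $\Omega^{-n-2}$. For trace-free tensors of this weight the equation $\dv B=0$ is conformally invariant. We may therefore prove our theorems in any convenient scale.

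\subsection{Formal and analytic solutions}\label{formalsec}
A homogeneous operator with constant coefficients whose symbol is surjective at one covector is surjective on homogeneous polynomials in each degree. Indeed, its transpose is multiplication by a generically injective polynomial matrix. We also need the classical stress functions of Airy and Beltrami.

\begin{Lemma}\label{beltrami}
Let $2\le k\le n$, and let indices run from $1$ to $k$. Let $h^{ab}=h^{ba}$ be homogeneous polynomials of degree $m$ on $\rr^n$ with $\del_ah^{ab}=0$. Then $h^{ab}=\del_c\del_d\psi^{acbd}$ for homogeneous polynomials $\psi^{acbd}=-\psi^{cabd}=\psi^{bdac}$.
\end{Lemma}

\begin{proof}
By the Poincar\'e lemma, $h^{ab}=\del_c\mu^{acb}$ with $\mu$ skew in its first two indices. Put $\tau^{abc}=\mu^{acb}-\mu^{bca}$. Then $\del_c\tau^{abc}=0$, so $\tau^{abc}=\del_d\chi^{abcd}$ with $\chi$ skew in both pairs. Since $2\mu^{acb}=\tau^{abc}+\tau^{acb}+\tau^{bca}$, we can take $2\psi^{acbd}=\chi^{acbd}+\chi^{bdac}$.
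\end{proof}

Given a real analytic system $F(y,j^k\phi)=0$, call a polynomial $\phi$ of degree at most $k+m$ an \emph{$m$-solution} if $F(y,j^k\phi)=O(|y|^{m+1})$. To \emph{extend} an $m$-solution means to add terms of degree greater than $k+m$. We use Malgrange's form of the Cartan--K\"ahler theorem \cite[Appendice]{Mal}.

\begin{Theorem}[Malgrange]\label{malgrange}
Let $\phi_0$ be an $m_0$-solution. Suppose that for all $m\ge m_0$, every $m$-solution extending $\phi_0$ extends to an $(m+1)$-solution. Then $\phi_0$ extends to an analytic solution near $y=0$.
\end{Theorem}

\section{Regular and singular points of the holonomy distribution}\label{distr}

\subsection{The ideal spanned by the distribution}\label{idealsec}
Fix $x\in M$ and put $\VV=\cT_x$ and $\fh=\hol_x(M,c)$. For a lightlike vector $s\neq0$ in $\VV$ let
\[
L_s=\{v\in s^\perp\mid s\wedge v\in\fh\}.
\]
We call $s$ \emph{regular} if $\dim L_s$ is minimal. The regular vectors form an open dense subset of the light cone, over which $L$ is a vector bundle.

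Trivialise $\cT$ near $x$ by parallel transport along the rays of a chart. Then $\hol$ becomes constant, and $\cI$ becomes a map to the quadric of lightlike lines in $\VV$. This map is a local diffeomorphism at $x$, because $\nabla^{nc}_Ys_-=Y$. It follows that $e+1=\min\dim L_s$, and that the regular points are dense in $M$. If $e=0$, then $\cO\equiv0$ by \eqref{LL}, and our theorems hold with $g'=g$. \emph{From now on we assume $e\geq1$.}

Following \cite{H1}, let $\fj$ be the span of the spaces $s\wedge L_s$ for regular $s$. It is an ideal of $\fh$, and these ideals form a parallel subbundle of $\hol$. Any nonempty open set of regular vectors gives the same span. Indeed, the vanishing of a linear form on $s\wedge L_s$ is expressed by the vanishing of minors that are analytic on the connected quadric.

\subsection{The five types}
For a totally lightlike subspace $N\subset\VV$ and for $J\in\so(\VV)$ put
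\begin{align*}
\fj_N&=\{A\in\so(\VV)\mid AN^\perp\subset N,\ \tr(A|_N)=0\},\\
\fj_J&=\spn\{s\wedge Js\mid s\text{ lightlike}\}=\{SJ+JS\mid S\in S^2_0\VV\}.
\end{align*}
The last equality holds because the tensors $s\otimes s$ span $S_0^2\VV$.

The classification of the ideals $\fj$ is due to Hammerl \cite[Section~6]{H1}. We state it in the form we need, and include a proof to keep the article self-contained. For its first step compare \cite[Section~4]{LL} and \cite[Section~2.1]{H1}.

\begin{Proposition}\label{types}
The algebra $\fh$ is of one of the following types.
\begin{enumerate}[\rm I.]
\item $\fh=\fj=\so(\VV)$, and $e=n$.
\item $\fh=\fj=\spin(3,4)\subset\so(4,4)$, and $e=3$.
\item $\fh=\fj=\fj_J$ with $J^2=\pm\Id$, and $e=1$. Thus $\fh$ is $\fsl(\frac n2+1,\rr)$ or $\mathfrak{su}(\frac{p+1}2,\frac{q+1}2)$.
\item $\fh$ preserves a totally lightlike space $N$ of dimension $e+1$, and $\fj=\fj_N$.
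\item $\fh$ preserves a totally lightlike space $N$ of dimension at least $4$, and also the line through some $J\in\Lambda^2N$ with image $N$. Here $\fj=\fj_J$ and $e=1$.
\end{enumerate}
Let $s$ be regular. In types {\rm II--V} the space $L_s$ is totally lightlike. It equals $\spn(s,Js)$ in types {\rm III} and {\rm V}, and $\rr s\oplus(N\cap s^\perp)$ in type {\rm IV}. In types {\rm IV} and {\rm V} we have $s\notin N^\perp$.

Every lightlike vector that is not regular is orthogonal to a nonzero $\fh$-invariant totally lightlike subspace.
\end{Proposition}

\begin{proof}
Assume $\fh\ne\so(\VV)$. Take a curve of regular vectors $s$ with arbitrary velocity $z\in s^\perp$, and a section $v$ of $L$ along it. The first derivative $A=z\wedge v+s\wedge\dot v$ of $s\wedge v$ lies in $\fh$, and $As=\langle v,z\rangle s$. So $A$ preserves $L_s$. On the other hand, $Aw\equiv-\langle v,w\rangle z$ modulo $L_s$ for $w\in L_s$. If $L_s$ were not totally lightlike, we would get $e=n$ and hence $\fh=\so(\VV)$.

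The second derivative of $s\wedge v$ maps $s$ to $2\langle v,z\rangle z-\langle z,z\rangle v$ modulo $s$. For $v\notin\rr s$ these vectors span $s^\perp/\rr s$ as $z$ varies. Hence
\begin{equation}\label{open}
\fh\, s=s^\perp\qquad\text{for all regular }s.
\end{equation}

\emph{Case 1: $\fh$ is reducible.} Let $N$ be a minimal nonzero invariant subspace, and let $s\notin N^\perp$. Applying $s\wedge v$ to $N$ shows that $L_s\subset\rr s+N$. Suppose that $N$ is nondegenerate. We can choose $s$ so that its component $s'$ in $N^\perp$ is not lightlike. For $v\in L_s\cap N$ we then get $(s\wedge v)s'=\langle s',s'\rangle v\in N\cap N^\perp=0$, contrary to $e\ge1$. So $N$ is totally lightlike, and
\[
L_s=\rr s\oplus K_s,\qquad 0\ne K_s\subset N\cap s^\perp\qquad (s\notin N^\perp).
\]
In particular $\dim N\geq 2$, and by \eqref{open} no vector in $N^\perp$ is regular.

The irreducible algebra $\fh|_N$ contains the rank one maps $\langle s,\cdot\rangle v$ with $v\in K_s$. It therefore commutes with no complex structure, and its complexification is irreducible and of infinite type. By Cartan's classification \cite{GQS}, $\fh|_N$ is one of $\fsl(N)$, $\mathfrak{gl}(N)$, $\mathfrak{sp}(N)$, $\mathfrak{csp}(N)$.

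Consider the last two cases with $\dim N\geq4$, and let $J$ span the invariant line in $\Lambda^2N$. For $v\in K_s$ the nilpotent map $s\wedge v$ annihilates $J$, which means $v\wedge Js=0$. So $K_s=\rr Js$ for all $s\notin N^\perp$. All these $s$ are regular, and we are in type V.

Otherwise the ideal $\fj\subset\fj_N$ restricts onto $\fsl(N)$. By Levi's theorem $\fj=\fsl(N)\ltimes\mathfrak u$ with $\mathfrak u\subset N^\perp\wedge N$. The Levi factor preserves a Witt decomposition $\VV=N\oplus\VV_0\oplus N^*$ and acts trivially on $\VV_0$. For regular $s=a+w+\xi$ and $v\in K_s$ we have $\xi\wedge v\in\fsl(N)$, so $(a+w)\wedge v\in\mathfrak u$. The projection of $\mathfrak u$ to $\VV_0\otimes N$ is a submodule, hence of the form $\VV_0'\otimes N$. Since $\VV_0'$ contains all these $w$, it equals $\VV_0$.

If $\VV_0\neq0$, taking brackets gives $\mathfrak u=N^\perp\wedge N$. If $\VV_0=0$, then $\mathfrak u$ is $\Lambda^2N$ or $0$. So either $\fj=\fj_N$, or $\VV_0=0$ and $\fj=\fsl(N)$. In the first case $K_s=N\cap s^\perp$ for all $s\notin N^\perp$. All these $s$ are regular, and we are in type IV.

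In the second case $\dim N\ge3$, so $N$ and $N^*$ are inequivalent $\fj$-modules and $\fh$ preserves both. Thus $\fh$ commutes with $J=\Id_N-\Id_{N^*}$. Lemma~\ref{special}, applied on the universal cover, gives $\fh=\fsl(N)$. The image of any $s\wedge v\in\fh$ is $J$-invariant, so $L_s=\spn(s,Js)$ unless $s$ lies in $N$ or $N^*$. This is type III.

\emph{Case 2: $\fh$ is irreducible and commutes with a complex structure $J$.} As before $L_s=\spn(s,Js)$, now for all $s$. So $\langle s,Js\rangle$ vanishes on the light cone, and the symmetric part of $J$ is a multiple of $\Id$. It is zero because $\tr J=0$. Hence $\fj=\fj_J$ is special unitary, and $\fh=\fj$ by Lemma~\ref{special}. This is again type III.

\emph{Case 3: $\fh^\C$ is irreducible.} Then $\fh^\C$ is semisimple, and by \eqref{open} its generic orbits have dimension $n+1$. A compact form of it therefore acts transitively on $S^{n+1}$. By the classification of such actions \cite[7.13]{Besse}, and since $n$ is even, $\fh^\C$ is $\spin(7,\C)$, or $\spin(9,\C)$, or $\mathfrak{sp}(2k,\C)\oplus\fsl(2,\C)$ acting on $\C^{2k}\otimes\C^2$ with $k\ge2$.

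Every lightlike $s$ lies in the image of a nilpotent element $s\wedge v\in\fh$ of rank two. In $\spin(9,\C)$ the minimal nilpotent orbit consists of elements of rank four, so there is no such element. In the third algebra the nilpotent elements of rank two are the $A\otimes\Id$ with $\rk A=1$. Their images consist of decomposable tensors, which form a proper subvariety of the light cone. So $\fh^\C=\spin(7,\C)$. Since $\VV$ is indefinite, $\fh=\spin(3,4)$. This algebra is transitive on the quadric and has $e=3$, see \cite[Section~5.2]{LL}.
\end{proof}

\subsection{The obstruction tensor at singular points}

\begin{proof}[Proof of Theorem~\ref{values}(1)]
By Proposition~\ref{types} there is an invariant totally lightlike subspace $0\ne N\subset s_-^\perp$ of $\cT_x$. Its projection $K$ to $T_xM$ is totally lightlike.

Use the trivialisation of Section~\ref{idealsec}. Choose coordinates $y\in T_xM$ in which $\cI$ is spanned by $s(y)=s_-+y-\frac12|y|^2s_+$, where $|y|^2=g_x(y,y)$. The map $v\mapsto\hat v=v-g_x(v,y)s_+$ identifies $T_xM$ isometrically with $s(y)^\perp/\rr s(y)$. In this way $\cO$ becomes a smooth family $\cO(y)$ of symmetric endomorphisms of $T_xM$.

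Let $v$ be in the image of $\cO(y)$. By \eqref{LL}, $s(y)\wedge\hat v$ preserves $N$. So $\hat v-\lambda s(y)\in N$ for some $\lambda$, provided $s(y)\notin N^\perp$. For $|y|^2\ne0$ the $s_+$-component gives $\lambda=2g_x(v,y)/|y|^2$. The middle component then says that $r_yv\in K$, where $r_y$ is the reflection in $y^\perp$. By continuity,
\[
\operatorname{Im}\cO(y)\subset r_yK\qquad\text{whenever }|y|^2\neq0 .
\]
Since $r_{ty}=r_y$, the lowest nonzero Taylor term $T$ of $\cO$ has the same property.

Suppose that $T$ has degree at most one, and take $0\neq\kappa\in K^\perp$. As $T(y)$ is symmetric, it annihilates $r_y\kappa$, so
\[
|y|^2\,T(y)\kappa=2g_x(y,\kappa)\,T(y)y .
\]
The polynomial $|y|^2$ is irreducible. Hence $T(y)y=|y|^2w$ with a constant vector $w$, and $r_yw\in K$ whenever $|y|^2\ne0$. If $w\neq0$, then a generic $y$ lies in $K+\rr w$, which has dimension at most $\frac n2+1<n$. So $w=0$ and $T(y)y=0$.

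For constant $T$ this means $T=0$. For linear $T$, the form $g_x(T(y)a,b)$ is skew in $y,a$ and symmetric in $a,b$, so again $T=0$. This contradiction proves the claim.
\end{proof}

\section{Deformations that preserve a holonomy reduction}\label{deform}

Let $x$ be a regular point. Denote by $\cS_m$ the space of divergence-free homogeneous polynomial maps $T_xM\to S^2_0\cE_x$ of degree $m$.

\begin{Proposition}\label{family}
Near $x$ there are a metric $g\in c$, coordinates $y$ centred at $x$, and a possibly nonlinear differential operator $\phi\mapsto g_\phi$ of some order $d$ with the properties below. Its values are metrics. Its arguments are vector-valued functions with small $d$-jet, which for $e=1$ are required to be independent of $y^n$.
\begin{enumerate}[\rm(a)]
\item The tractor curvature of $g_\phi$ takes values in a parallel bundle $\fh_\phi$ of Lie algebras conjugate to $\fh$. The distribution $\cE_\phi=\fh_\phi\cap\fg_1$ has rank $e$, and its fibre at $y$ depends only on $y$ and $\phi(y)$. If $j^d_x\phi=0$, then $g_\phi=g$ and $\cE_\phi=\cE$ at $x$.
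\item For each $h\in\cS_m$ with $m\geq1$ there is a homogeneous polynomial $\psi$ of degree $m+d$ such that $g_{\phi+\psi}=g_\phi+h+O(|y|^{m+1})$ whenever $j^d_x\phi=0$.
\item In types {\rm III--V} we have $\cE_\phi=\cE$, and $g_\phi$ and $g$ define the same divergence on sections of $S^2\cE$.
\item In type {\rm II}, $[g_\phi]$ is Bryant's conformal structure of $\cE_\phi$. In types {\rm IV} and {\rm V} there is an isometry $\Phi$ of tractor bundles that pulls back $\fh_\phi$ to $\hol$, and the tractor connection of $g_\phi$ to $\nabla^{nc}+A$ with a $\fj$-valued $1$-form $A$.
\item Except in type {\rm III}, on any open set where $\phi=0$ we have $g_\phi=g$, $\cE_\phi=\cE$ and, where it is defined, $\Phi=\Id$.
\end{enumerate}
If $c$ is analytic, so are all these data. In type {\rm III} the operator is analytic in the coordinates $y$ even if $c$ is only smooth.
\end{Proposition}

Property (b) depends only on the principal part at $x$ of the linearisation at $\phi=0$. We call this simply the \emph{principal part}. In type I we take $g_\phi=g+\phi$. The other four types occupy the rest of this section.

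\subsection{Bryant structures}
In type II the distribution $\cE$ is generic, and $c$ is the associated conformal structure $c_\cE$. Conversely, for each generic rank three distribution $\cD$ in dimension six, the tractor connection of $c_\cD$ reduces to $\spin(3,4)$, and this reduction meets $\fg_1$ in $\cD$. For these facts see \cite{Bryant,HS} and \cite[Section~5.2]{LL}.

We recall the construction from \cite[Section~2]{Bryant}. A coframe $(\theta_i,\omega^i)$ is \emph{adapted} to $\cD$ if the $\theta_i$ annihilate $\cD$ and $d\theta_i\equiv\epsilon_{ijk}\omega^j\wedge\omega^k$ modulo the $\theta_j$. There are then $1$-forms $\alpha^i_j$ and a symmetric matrix $Q$ with
\begin{align*}
d\theta_i&=-\alpha^k_k\wedge\theta_i+\alpha^j_i\wedge\theta_j+\epsilon_{ijk}\,\omega^j\wedge\omega^k,\\
d\omega^i&\equiv-\alpha^i_j\wedge\omega^j+Q^{il}\epsilon_{ljk}\,\omega^j\wedge\omega^k\quad\text{mod }\theta_1,\theta_2,\theta_3 .
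\end{align*}
If $Q=0$, the metrics in $c_\cD$ are multiples of $\theta_i\omega^i$. Replace $\omega^i$ by $\omega^i+S^{ij}\theta_j$ with $S$ symmetric. This adds $-2\epsilon_{ijk}S^{kl}\omega^j$ to $\alpha^l_i$ modulo the $\theta_j$, and so adds $3S$ to $Q$. Hence in any adapted coframe $c_\cD$ is given by $\theta_i\omega^i-\frac13Q^{ij}\theta_i\theta_j$.

Fix a coframe adapted to $\cE$ with $Q=0$, and write $g=\lambda\,\theta_i\omega^i$. Let $X_i$ be the frame of $\cE$ dual to the $\omega^i$. For a symmetric matrix $\phi$ let $\cE_\phi$ be the kernel of the forms $\theta_i'=\theta_i+\phi_{ij}\omega^j$. The cofactor map is a local diffeomorphism at the identity. So there is a unique matrix $K$ near the identity, depending on the $1$-jet of $\phi$, for which $(\theta',\omega'=K\omega)$ is adapted. Put
\[
g_\phi=\lambda\big(\theta'_i\omega'^i-\tfrac13Q'^{ij}\theta'_i\theta'_j\big).
\]
Up to nonlinear and undifferentiated terms in $\phi$, we have $K^l_i=\delta^l_i-\frac12\epsilon^{lkj}X_k\phi_{ij}$. The forms $\alpha'$ involve only the $1$-jet of $\phi$, so second derivatives enter $g_\phi$ only through the contribution of $d\omega'$ to $Q'$. Thus $d=2$, and the principal part is
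\[
\tfrac{\lambda}{12}\,\epsilon^{lkj}\epsilon^{rmi}(X_kX_m\phi_{ij})\,\theta_l\theta_r .
\]
Property (b) follows from Lemma~\ref{beltrami} with $k=3$.

\subsection{Fefferman structures}
In type III the distribution $\cE$ is spanned near $x$ by the lightlike conformal vector field $V$ from the proof of Lemma~\ref{special}. Choose $g$ so that $V$ is Killing. For any metric with a lightlike Killing field $V$ we have $\dv(fV\otimes V)=(Vf)V$.

We use Fefferman's construction \cite{Fef} over $\mathbb A=\rr[\iota]$, where $\iota^2=\pm1$ has the sign of $J^2$. It consists of formal identities in $\del$ and $\bar\del$, which hold for both signs and for any signature of the Levi form. Put $\nu=n/2$, and on $\mathbb A^\nu$ let
\[
u=\operatorname{Re}z^\nu-\sum_{a<\nu}\varepsilon_a|z^a|^2-\phi(z^1,\dots,z^{\nu-1},\operatorname{Im}z^\nu),\qquad
\mathcal J(u)=\left|\det\begin{pmatrix}u&u_{\bar b}\\u_a&u_{a\bar b}\end{pmatrix}\right| ,
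\]
with signs $\varepsilon_a$ chosen to produce the signature $(p,q)$ below. With $\eta=\mathcal J(u)^{-1/(\nu+1)}$, Fefferman's functions
\[
u_1=\eta u,\qquad u_k=u_{k-1}\Big(1+\frac{1-\mathcal J(u_{k-1})}{k(\nu+2-k)}\Big)\quad(k=2,3)
\]
satisfy $\mathcal J(u_k)=1+O(u^k)$.

Let $\ag$ be the K\"ahler or para-K\"ahler metric with potential $|z^0|^2u_3$ near $(1,0)\in\mathbb A\times\mathbb A^\nu$. Let $g_\phi$ be its restriction to $\{u=0,\ z^0=\exp(\iota\gamma)\}$, written in the coordinates $(z^1,\dots,z^{\nu-1},\operatorname{Im}z^\nu,\gamma)$ with $y^n=\gamma$. The Ricci form of $\ag$ is a multiple of $\del\bar\del\log\mathcal J(u_3)$, so it vanishes along $u=0$. By Section~\ref{ambsec}, multiplication by $\iota$ is a parallel tractor endomorphism $J$ for $g_\phi$. By Lemma~\ref{special} we can take $\fh_\phi=\fj_J$. Then $\cE_\phi$ is spanned by the lightlike Killing field $\del_\gamma$.

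To find the principal part, note that $\mathcal J(\eta u)/\eta^{\nu+1}$ is obtained from $\mathcal J(u)$ by adding $u(\log\eta)_{a\bar b}$ to $u_{a\bar b}$. So $\mathcal J(u_1)=1+u\,\Box\log\eta+O(u^2)$, where $\Box$ is the trace of $\del\bar\del$ with respect to the Levi form. Therefore
\[
u_3=\eta u-\tfrac1n\,\eta u^2\,\Box\log\eta+O(u^3).
\]
The first term contributes at most three derivatives of $\phi$ to $g_\phi$. The second contributes a nonzero multiple of $(\Box\log\eta)\,\del_\gamma\otimes\del_\gamma$. Hence $d=4$, and the principal part is a nonzero multiple of
\[
\Big(\sum_{a<\nu}\varepsilon_a\del_a\del_{\bar a}\Big)^2\phi\;\del_\gamma\otimes\del_\gamma .
\]
The space $\cS_m$ consists of the tensors $f\,\del_\gamma\otimes\del_\gamma$ with $\del_\gamma f=0$. So (b) follows from Section~\ref{formalsec}.

Finally, we transfer the family to $M$ by a local diffeomorphism that takes $\del_\gamma$ to $V$ and whose differential at the origin is an isometry onto $T_xM$. It exists by Witt's theorem and the flow box theorem. This gives (a) and (c).

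\subsection{Walker structures}\label{walkersec}
In types IV and V the space $N$ extends to a parallel subbundle $\cH\subset\cT$ near $x$, and $\cI\not\subset\cH^\perp$. We claim that in a suitable scale
\begin{equation}\label{walkerscale}
\cH=\rr s_+\oplus\cL ,
\end{equation}
with $\cL\subset TM$ totally lightlike. This is known on a dense set \cite{Lis}, but we need it at the given point $x$.

Let $\bar s\ne0$ be the class of $s_-$ in $\cT/\cH^\perp$. Let $\mathcal K$ consist of the vectors $Y$ for which $\nabla^{nc}_Y\bar s$ is a multiple $\lambda(Y)\bar s$. This distribution has corank $k=\dim N-1$. Since the curvature annihilates $\bar s$, it is integrable and $\lambda$ is closed on its leaves. After rescaling $g$ we have $\lambda=0$, that is, $\mathcal K\subset\cH^\perp$. So $\cH\subset\rr s_-\oplus\cL\oplus\rr s_+$ with $\cL=\mathcal K^\perp$. The space $\cH\cap\cI^\perp$ projects isomorphically onto $\cL$, so $\cL$ is totally lightlike. Then $\cH$ is $\cL\oplus\rr s_+$ or $\cL\oplus\rr s_-$, and $\cI\not\subset\cH^\perp$ gives \eqref{walkerscale}.

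By \eqref{tractor}, a bundle of the form \eqref{walkerscale} is parallel if and only if $\cL$ is parallel and contains the image of $\Sch$, or equivalently of $\Ric$.

For the moment let $g$ be any metric with a parallel totally lightlike distribution $\cL$. Locally $\cL^\perp$ is the common kernel of independent differentials $du^1,\dots,du^k$. We call functions and forms in the $u^a$ alone \emph{basic}. The fields $E_a=\grad u^a$ form a frame of $\cL$. Each $\nabla E_a$ is symmetric with image in $\cL$. So the $E_a$ are parallel along $\cL^\perp$, commute and have zero divergence. In particular,
\begin{equation}\label{div}
\dv(h^{ab}E_a\otimes E_b)=(E_ah^{ab})E_b .
\end{equation}
Note also that $R(\cL,\cL^\perp)=0$, by the pair symmetry of $R$.

\begin{Lemma}\label{walker}
Let $h\in\Gamma(S^2\cL)$ and $g'=g+h$. Then $\Phi_h=\Id-\frac12h$ is an isometry from $(TM,g)$ to $(TM,g')$, and
\begin{equation}\label{diff}
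\nabla'_YU=\nabla_YU+\tfrac12(\nabla_Uh)Y\qquad\text{for }U\in\Gamma(\cL^\perp).
\end{equation}
So $\cL$ is parallel for $g'$, and \eqref{div} holds for $g'$ with the same $E_a$. If $\dv h=0$, then $\Ric'(\cdot,Z)=\Ric(\cdot,Z)$ for all $Z\in\cL^\perp$.
\end{Lemma}

\begin{proof}
The first claim follows from $h^2=0$, and \eqref{diff} from the Koszul formula.

For $Z\in\cL^\perp$, the number $\Ric(Y,Z)$ is the trace of $U\mapsto R(U,Y)Z$, a map with image in $\cL^\perp$. By the Bianchi identity this map agrees with $R(Z,Y)$ on $\cL$. Hence
\begin{equation}\label{ricci}
\Ric(Y,Z)=\tr_\cL R(Z,Y)+\tr_{\cL^\perp/\cL}\big(U\mapsto R(U,Y)Z\big).
\end{equation}
The right side depends only on the connections induced on $\det\cL$ and $\cL^\perp/\cL$. By \eqref{diff}, the first of these changes by $\frac12\dv h$ and the second does not change.
\end{proof}

In type IV we have $\cE=\cL$, and we put $g_\phi=g+h$ with $h$ defined as follows.
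\begin{itemize}
\item If $e=1$, choose coordinates with $E_1=\del/\del y^n$, and let $h=\phi\,E_1\otimes E_1$.
\item If $e\geq2$, choose coordinates with $E_a=\del/\del y^a$, and let $h^{ab}=E_cE_d\phi^{acbd}$, where $\phi$ has the symmetries in Lemma~\ref{beltrami}.
\end{itemize}
In both cases $\dv h=0$ and (b) holds. By Lemma~\ref{walker}, the Schouten tensor $\Sch'$ of $g_\phi$ has its image in $\cL$.

Extend $\Phi_h$ to an isometry $\Phi$ of tractor bundles that fixes $s_\pm$. It is the identity on $\cH^\perp=\rr s_+\oplus\cL^\perp$. By \eqref{tractor} and \eqref{diff}, the difference $A$ of the two tractor connections satisfies
\[
A_Ys_+=(\Sch'-\Sch)Y,\qquad A_YU=\tfrac12(\nabla_Uh)Y\quad(U\in\cL^\perp).
\]
So $A_Y$ maps $\cH^\perp$ into $\cH$ and is trace-free on $\cH$. This says that $A$ is $\fj$-valued. Consequently $\hol$ is parallel for $\nabla^{nc}+A$ and contains its curvature. The remaining claims of Proposition~\ref{family} follow.

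\subsection{Structures with a null K\"ahler ambient metric}
In type V we must also preserve the line through $J$. We do this by changing an ambient metric by a potential. The next lemma holds for any metric with a parallel totally lightlike distribution $\cL$.

\begin{Lemma}\label{potential}
Let $J\in\Gamma(\Lambda^2\cL)$ have image $\cL$, and suppose that $\nabla J=\theta\otimes J$ with $\theta$ basic. For a function $\psi$ put
\[
h=\Hs\psi:=\nabla^2\psi(J\cdot,J\cdot),\qquad
F=\Delta\psi+4\theta^\sharp\psi-\tfrac12\langle h,\nabla^2\psi\rangle .
\]
Then $g'=g+h$ satisfies $\Ric'=\Ric-\frac12\Hs F$. Moreover,
\[
\Phi_h^{-1}\nabla'_Y\Phi_h-\nabla_Y=SJ+JS
\]
for a symmetric endomorphism $S$ with $\tr S=-\frac12dF(JY)$.
\end{Lemma}

\begin{proof}
An endomorphism $a$ of $\cL$ acts on a bivector $\pi\in\Lambda^2\cL$ by
\begin{equation}\label{action}
g((a\cdot\pi)U,Z)=g(a\pi U,Z)-g(a\pi Z,U).
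\end{equation}
The tensor $\nabla_{JU}h(Y,Z)=\nabla^3\psi(JU,JY,JZ)$ is totally symmetric. So the endomorphism $U\mapsto(\nabla_Uh)Y$ of $\cL$ annihilates $J$. It is therefore trace-free, that is, $\dv h=0$.

By \eqref{diff}, each metric $g^\tau=g+\tau h$ satisfies the hypotheses with the same $J$, $\theta$ and $\Hs$. Its Laplacian satisfies $\Delta^\tau\psi=\Delta\psi-\tau\langle h,\nabla^2\psi\rangle$, so
\[
F=\int_0^1\big(\Delta^\tau\psi+4\theta^\sharp\psi\big)\,d\tau .
\]
Also $\Phi_{\tau h}$ commutes with $J$. It therefore suffices to prove the linearised formulas at each $g^\tau$ and to integrate. We drop $\tau$ from the notation.

As $\theta$ is basic, $\theta^\sharp$ is lightlike, divergence-free and parallel along $\cL$. For the same reason, $R(U,\cdot)$ commutes with $J$ when $U\in\cL$. This has two consequences. First, $\Ric(\cL,\cdot)=0$ by \eqref{ricci}. Second, $R(Y,JU,Z,JU')=R(JY,U,JZ,U')$ for all vectors $Y,U,Z,U'$.

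Since $h$ is trace-free and divergence-free, the variation of $\Ric$ is $-\frac12\Delta_Lh$. Here $\Delta_L$ is the Lichnerowicz Laplacian with leading part $\Delta$. The facts just listed give
\[
\Delta_Lh=\big(\Delta_L\nabla^2\psi+4\nabla_{\theta^\sharp}\nabla^2\psi\big)(J\cdot,J\cdot).
\]
Now use the general identity
\[
(\Delta_L\nabla^2\psi)_{ij}=\nabla_i\nabla_j\Delta\psi+(\nabla_i\Ric_{jk}+\nabla_j\Ric_{ik}-\nabla_k\Ric_{ij})\nabla^k\psi .
\]
Its last term vanishes on $\cL\times\cL$. Hence $\Delta_Lh=\Hs(\Delta\psi+4\theta^\sharp\psi)$, which proves the formula for $\Ric'$.

The variation $a_Y$ of the pulled back connection is given by
\[
2g(a_YU,Z)=\nabla_Uh(Y,Z)-\nabla_Zh(Y,U).
\]
Put $w=\nabla^2\psi(JY,\cdot)$ and $\Sigma=\nabla_{JY}\nabla^2\psi+2(\theta\otimes w+w\otimes\theta)$. By the Ricci identity,
\[
\nabla_Uh(Y,Z)=\Sigma(U,JZ)-d\psi\big(JR(U,JY)Z\big).
\]
The last term is symmetric in $U$ and $Z$, by the Bianchi identity and because $JR(U,Z)JY=0$. So $a_Y=-\frac12(\Sigma J+J\Sigma)$. Finally, $\tr\Sigma$ is the derivative of $\Delta\psi+4\theta^\sharp\psi$ in the direction $JY$.
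\end{proof}

We return to type V and work in the scale \eqref{walkerscale}. Note that $n\geq6$. The construction has three steps.

\emph{Step 1: the structure equations.} The frame $s_+,E_a$ of $\cH$ is parallel along $\cL^\perp$. So the parallel line in $\Lambda^2\cH$ has a nonvanishing section
\[
J=s_+\wedge V+\pi,\qquad V=\alpha_aE_a,\quad\pi=\tfrac12\beta_{ab}E_a\wedge E_b,
\]
with basic coefficients. It satisfies $\nabla^{nc}J=\theta\otimes J$, where $\theta(\cL^\perp)=0$. We have $\cE=\rr V$. By \eqref{tractor} the equation for $J$ reads
\begin{equation}\label{recurrent}
\nabla_YV=\pi Y+\theta(Y)V,\qquad \nabla_Y\pi=V\wedge\Sch Y+\theta(Y)\pi .
\end{equation}
For the basic forms $\alpha$ and $\beta$ dual to $V$ and $\pi$, this gives $d\alpha=2\beta+\theta\wedge\alpha$ and $d\beta=\theta\wedge\beta$. Since $\rk J\ge4$, we have $\alpha\wedge\beta\neq0$. So these two equations determine $\theta$, and $\theta$ is basic.

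The divergence of $R^{nc}$ takes values in $\hol$. Its value on $Y$ has the form $\pm(n-4)C_Y+s_-\wedge b$, where $g(C_YU,Z)=g(C(U,Z),Y)$; see \cite[Section~3]{LL}. For $U\in\cL$ we have $C_YU=(\nabla_U\Sch)Y$. Since $\dv\Sch=0$, this element of $\hol$ is trace-free on $\cH$, and hence annihilates $J$. We obtain
\begin{equation}\label{cotton}
\nabla_V\Sch=0,\qquad C_Y\cdot\pi\in V\wedge\cL .
\end{equation}

\emph{Step 2: an ambient metric on which $J$ is recurrent.} On $M\times\rr$ put $D_a=\beta_{ab}E_b-\alpha_a\del_\rho$. The fields $V$ and $D_a$ commute and form a frame of $\cL\oplus\rr\del_\rho$. Write $\Sch=\Sch_{ab}du^adu^b$. We claim that there is a function $f$ with
\[
Vf=0,\qquad D_aD_bf|_{\rho=0}=2\Sch_{ab}.
\]
After a linear change of indices depending on $u$, we may assume that $\alpha_a=\delta_{1a}$ and $\beta_{1b}=0$, so that $D_1=-\del_\rho$. By \eqref{action}, the equations \eqref{cotton} then say that $V\Sch_{ab}=0$ and $D_i\Sch_{jc}=D_j\Sch_{ic}$ for $i,j\geq2$. The Poincar\'e lemma on the leaves of $\cL$ gives $V$-invariant functions $f_0,f_1$ on $M$ with $D_iD_jf_0=2\Sch_{ij}$ and $D_if_1=-2\Sch_{1i}$. Take $f=f_0+\rho f_1+\rho^2\Sch_{11}$.

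Define $\ag$ by \eqref{normalform}, with
\[
g_\rho=g+k_{ab}\,du^adu^b,\qquad k_{ab}=\int_0^\rho D_aD_bf\,d\rho .
\]
Then $\dot g_0=2\Sch$. Let $U\in\Gamma(\cL)$ and $Y\in TM$. The Christoffel symbols of \eqref{normalform}, listed in \cite[Ch.~3]{FG}, give
\[
\an_YU=\nabla^{g_\rho}_YU-g(Y,U)\del_\rho,\qquad \an_Y\del_\rho=\tfrac12\dot g_\rho Y .
\]
They also show that $t^{-1}U$ and $t^{-1}\del_\rho$ are parallel in the directions $\del_t$ and $\del_\rho$. So $\cL\oplus\rr\del_\rho$ is parallel, and its orthogonal space is the common kernel of $dt$ and the $du^a$.

The bivector $\widetilde J=t^{-2}(\del_\rho\wedge V+\pi)$ satisfies $\an\widetilde J=\theta\otimes\widetilde J$ if and only if \eqref{recurrent} holds for each $g_\rho$, with $\frac12\dot g_\rho$ in place of $\Sch$. By \eqref{diff} and \eqref{action}, this means that $Vk_{ab}=0$ and that
\[
D_ak_{bc}+2\alpha_a\Sch_{bc}\quad\text{is totally symmetric}.
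\]
The displayed expression vanishes at $\rho=0$, and its $\rho$-derivative is $D_aD_bD_cf$. So both conditions hold, and Lemma~\ref{potential} applies to $\ag$ and $\widetilde J$.

\emph{Step 3: the deformation.} Choose coordinates with $V=\del/\del y^n$. Consider potentials
\[
\psi=t^2\varphi,\qquad \varphi=\phi+\rho\phi_1+\rho^2\phi_2+\rho^3\phi_3,\qquad V\varphi=0 .
\]
We have $\widetilde J\del_t=t^{-1}V$, and $\widetilde JY=du^a(Y)D_a$ for $Y\in TM$. Hence $\Hs\psi=t^2(D_aD_b\varphi)\,du^adu^b$, and $\ag+\Hs\psi$ is again in normal form. Since all $g_\rho$ have the same volume form,
\[
F=-2\rho\ddot\varphi+(n+2)\dot\varphi+G,\qquad
G=\Delta_{g_\rho}\varphi+4\theta^\sharp\varphi-\tfrac12(D_aD_b\varphi)(E_aE_b\varphi).
\]

The term $G$ contains no $\rho$-derivatives of $\varphi$, because $\alpha_aE_aE_b\varphi=0$. It is also $V$-invariant. For its last two summands this is clear. For the first, \eqref{recurrent} gives $\dv V=0$ and $[V,\grad\varphi]=-(\theta^\sharp\varphi)V$ with respect to $g_\rho$. Hence $V\Delta_{g_\rho}\varphi=\dv[V,\grad\varphi]=0$.

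The coefficient of $\rho^{j-1}$ in $F$ is $j(n+4-2j)\phi_j$ plus a $V$-invariant expression of second order in $\phi,\dots,\phi_{j-1}$. So for each $V$-invariant $\phi$, the equation $F=O(\rho^3)$ determines $V$-invariant functions $\phi_1,\phi_2,\phi_3$. They vanish on any open set where $\phi$ does. Put
\[
g_\phi=g+(D_aD_b\varphi)|_{\rho=0}\,du^adu^b .
\]

Both $dF$ and $\Hs F$ vanish along $\rho=0$. By Lemma~\ref{potential} and Section~\ref{ambsec}, the metric $\ag+\Hs\psi$ therefore induces the normal tractor connection of $g_\phi$. By the same lemma, the pullback of this connection under $\Phi=\Phi_{\Hs\psi}$ differs from $\nabla^{nc}$ by a $1$-form with values in $\fj_J=\fj$. Since $\Phi$ fixes $s_-$ and $V$, and in view of Lemma~\ref{walker}, this proves (a), (c), (d) and (e).

The function $\phi_j$ has order $2j$ in $\phi$. So $d=4$, and the principal part comes from the term $2\phi_2\,V\otimes V$ of $g_\phi$. It equals $\frac1{n(n+2)}\Delta^2\phi\;V\otimes V$, which gives (b). This completes the proof of Proposition~\ref{family}.

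\section{Prescribing the obstruction tensor}\label{appl}

We keep the regular point $x$ and the family $g_\phi$. By \eqref{LL} and Proposition~\ref{family}(a), $\cO(g_\phi)$ is a section of $S^2_0\cE_\phi$.

\subsection{Taylor coefficients of the obstruction tensor}

\begin{Lemma}\label{taylor}
For every $T\in\cS_m$ with $m\geq0$, there is a homogeneous polynomial $\psi$ of degree $m+n+d$ such that
\[
\cO(g_{\phi+\psi})=\cO(g_\phi)+T+O(|y|^{m+1})\qquad\text{whenever }j^d_x\phi=0 .
\]
\end{Lemma}

\begin{proof}
By \eqref{symbol} and Proposition~\ref{family}(b), it suffices to show that $\Delta\colon\cS_{m+2}\to\cS_m$ is onto for all $m$. Choose a homogeneous $S^2_0\cE_x$-valued polynomial $h$ with $\Delta h=T$. Then $\dv h$ is harmonic. So it is a sum of terms $\xi^{m+1}w$, with $w\in\cE_x\otimes\C$ and with $\xi$ a complex lightlike covector. By density we may assume that no $\xi$ vanishes on $\cE_x$.

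For each term there is a trace-free $S\in S^2\cE_x\otimes\C$ with $S\xi=w$. Indeed, the trace condition is automatic unless $\cE_x=T_xM$. In that case it can be arranged by adding a multiple of $b\otimes b$, with $b\perp\xi$ not lightlike. Now subtract from $h$ the real part of the sum of the harmonic tensors $\xi^{m+2}S/(m+2)$.
\end{proof}

\subsection{Analytic solutions}\label{analytic}
Assume that the family is analytic. We consider two systems of order $n+d$ for $\phi$. If $e=1$, we add to them the equation $\del\phi/\del y^n=0$ and its derivatives up to this order.

The first system is
\begin{equation}\label{sys1}
\cO(g_\phi)=B .
\end{equation}
Here either $B=0$, or $\fh$ is of type III, IV or V and $B$ is an analytic divergence-free section of $S^2\cE$.

For the second system let $B\in S^2_0\cE_x$ have rank $r\geq1$ and image $\cE_1$. Choose a frame of $\cE_\phi$, depending analytically on $y$ and $\phi(y)$, whose first $r$ vectors span $\cE_1$ at $x$. Write $\cO(g_\phi)$ in blocks with respect to this frame. If $\cO(g_\phi)_x=B$, then $\cO_{11}$ is invertible near $x$. In this case $\cO(g_\phi)$ has constant rank $r$ if and only if
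\begin{equation}\label{sys2}
\Sigma:=\cO_{22}-\cO_{21}\cO_{11}^{-1}\cO_{12}=0 .
\end{equation}
For $r=e$ this condition is empty.

By Lemma~\ref{taylor} there is a homogeneous polynomial $\phi_0$ of degree $n+d$ with $\cO(g_{\phi_0})_x=B_x$. It is a $0$-solution of the system in question.

\begin{Proposition}\label{solve}
For either system, every $m$-solution that extends $\phi_0$ extends to an analytic solution.
\end{Proposition}

\begin{proof}
By Theorem~\ref{malgrange} it suffices to extend an $(m-1)$-solution $\phi$, with $m\geq1$, to an $m$-solution.

For \eqref{sys1}, the difference $\cO(g_\phi)-B$ is a section of $S^2_0\cE_\phi$ of order $O(|y|^m)$. It is divergence-free for $g_\phi$, where for $B\ne0$ we use Proposition~\ref{family}(c). So its term of degree $m$ lies in $\cS_m$, and Lemma~\ref{taylor} removes it.

For \eqref{sys2}, regard $\Sigma$ as a section of $S^2\cE_\phi$ whose other blocks are zero, and let $\Sigma_m$ be its term of degree $m$. Since $\cO_{12}(x)=0$, adding $T\in\cS_m$ to $\cO$ changes $\Sigma_m$ by the block $T_{22}$. By Lemma~\ref{taylor} we therefore need a homogeneous polynomial $T'$ of degree $m$, with values in the symmetric product $\cE_1\odot\cE_x$, such that
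\begin{equation}\label{complete}
\tr T'=-\tr\Sigma_m,\qquad\dv T'=-\dv\Sigma_m .
\end{equation}
If $\xi$ is a covector that does not vanish on $\cE_1$, the symbol $S\mapsto S\xi$ maps $\cE_1\odot\cE_x$ onto $\cE_x$. In types II--V all traces are zero, so \eqref{complete} is solvable by Section~\ref{formalsec}.

In type I with $r\geq2$, choose $\xi$ in addition not lightlike. The kernel of the symbol contains $a\odot b$ with $a\in\cE_1\cap\xi^\perp$, $b\in\xi^\perp$ and $g(a,b)\neq0$. So we can first solve the trace equation algebraically. The symbol is still onto when restricted to trace-free tensors, so we can then solve the divergence equation without changing the trace.

In type I with $r=1$ we have $\cO(g_\phi)=\pm U\otimes U+\Sigma$ for a vector field $U$, and $v=U_x$ is lightlike. With respect to $g_\phi$, the identities $\tr\cO=0$ and $\langle\dv\cO,U\rangle=0$ read
\[
\pm|U|^2=-\tr\Sigma,\qquad
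\pm\big(\tfrac12U|U|^2+|U|^2\dv U\big)=-\langle\dv\Sigma,U\rangle .
\]
Their terms of lowest degree give
\begin{equation}\label{compat}
\tfrac12\del_v\tr\Sigma_m=g_x(\dv\Sigma_m,v).
\end{equation}
With $T'=v\otimes w+w\otimes v$, the equations \eqref{complete} become
\[
2g_x(v,w)=-\tr\Sigma_m,\qquad \del_vw+(\dv w)v=-\dv\Sigma_m .
\]
Choose $w$ satisfying the first. By \eqref{compat}, the error in the second takes values in $v^\perp$. The symbol $w\mapsto\xi(v)w+\xi(w)v$ is invertible on $v^\perp$ when $\xi(v)\neq0$. So the error can be removed by a $v^\perp$-valued correction of $w$.
\end{proof}

\subsection{The holonomy of the solutions}
The holonomy algebra of a solution lies in $\fh_\phi$, but it may be smaller. To enlarge it we use perturbations that leave the leading term of $\cO$ unchanged. Metrics that agree at $x$ have their tractor fibres at $x$ identified by the splittings.

\begin{Lemma}\label{generate}
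Let $g$ be a metric near $x$, let $m>n$, and let $\fk\subset\so(\cT_x)$ be a subspace containing $\hol_x[g]$. Suppose that for every $h\in\cS_m$ with $\Delta^2h=0$ there is a metric $g'=g+h+O(|y|^{m+1})$ with $\hol_x[g']\subset\fk$. Then $s_-\wedge\cE_x\subset\fk$, and $\fk$ projects onto $\fg_{-1}$.
\end{Lemma}

In this lemma $\cE_x$ is the fixed subspace used to define $\cS_m$.

\begin{proof}
For constant vector fields $X,Y,Z$ let $\Theta_j=(\nabla^{nc}_Z)^j\big(R^{nc}(X,Y)\big)$. Then $(\Theta_j'-\Theta_j)_x\in\fk$. Let $\dot W$ and $\dot C$ be the linearised Weyl and Cotton tensors of $h$ on the flat space $T_xM$.

We apply induction on $j$ to \eqref{tractor}. For $j+i\leq m-2$, the $\fg_i$-component of $\Theta_j'-\Theta_j$ is $O(|y|^{m-j-i-2})$. Its term of this degree is the $\fg_i$-component of
\[
\big(\del_Z+\operatorname{ad}(s_+\wedge Z)\big)^j\big(\dot W(X,Y)+s_-\wedge\dot C(X,Y)\big),
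\]
because the Christoffel symbols and the Schouten tensor contribute only in higher degree.

Put $\kappa=\del_Z^{m-3}\dot C(X,Y)$ and $\omega=\del_Z^{m-2}\dot W(X,Y)$. Taking $j=m-3$ gives $s_-\wedge\kappa\in\fk$. Taking $j=m-1$ shows that the projection of $\fk$ to $\fg_{-1}\cong T_xM$ contains
\begin{equation}\label{vector}
-\omega Z+\tfrac{m-2}2\big(2g(Z,\kappa)Z-g(Z,Z)\kappa\big).
\end{equation}
Both conclusions are linear in $h$, so we may complexify.

Let $v\in\cE_x\otimes\C$ be lightlike and nonzero. Let $\xi,\eta\in v^\perp$, with $\xi$ lightlike and not a multiple of $v$. Regard $\xi$ and $\eta$ as linear functions, and take
\[
h=\xi^{m-1}\eta\;v\otimes v .
\]
Then $h\in\cS_m\otimes\C$ and $\Delta h=2(m-1)g(\xi,\eta)\xi^{m-2}v\otimes v$, so $\Delta^2h=0$. The linearised Schouten tensor is a nonzero multiple of $\Delta h$, and $\dot W(X,Y)v=0$. Let $X,Y,Z$ be generic.

If $g(\xi,\eta)\neq0$, then $\kappa$ is a nonzero multiple of $v$. Hence $s_-\wedge v\in\fk\otimes\C$, and the vector \eqref{vector} is not orthogonal to $v$.

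If $\eta=\xi$, then $\kappa=0$ and $\omega$ is a nonzero multiple of $\xi\wedge v$. As $Z$ varies, the vectors \eqref{vector} span the plane through $\xi$ and $v$. As $\xi$ varies, these planes span $v^\perp$.

So $\fk$ projects onto $\fg_{-1}$. Since the vectors $v$ span $\cE_x\otimes\C$, also $s_-\wedge\cE_x\subset\fk$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{constrank} and~\ref{field}]
For Theorem~\ref{field}, and for Theorem~\ref{constrank} with $B=0$, we use the system \eqref{sys1}. Otherwise we use \eqref{sys2}. By Proposition~\ref{solve} there are germs of analytic solutions extending $\phi_0$. Choose one, $\phi$, for which the holonomy algebra $\fk\subset(\fh_\phi)_x$ of $g_\phi$ has maximal dimension. It remains to show that $\fk=(\fh_\phi)_x$.

The algebra $\fk$ is spanned by finitely many covariant derivatives of the curvature at $x$. So if $m$ is large, any solution whose metric agrees with $g_\phi$ up to $O(|y|^m)$ has a holonomy algebra containing $\fk$. By maximality this algebra equals $\fk$.

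Let $h\in\cS_m$ with $\Delta^2h=0$, and let $\psi$ be as in Proposition~\ref{family}(b). By \eqref{symbol}, the Taylor polynomial of $\phi+\psi$ of degree $m+d$ is an $(m-n)$-solution. By Proposition~\ref{solve} it extends to an analytic solution, whose metric is $g_\phi+h+O(|y|^{m+1})$. So Lemma~\ref{generate} applies to $g_\phi$ and $\fk$.

Hence $\fk$ contains $(\fh_\phi)_x\cap\fg_1$, and the connected group with Lie algebra $\fk$ has an open orbit through $\cI_x$ in the quadric. Conjugating by this group shows that $\fk$ contains $(\fh_\phi)_x\cap(s\wedge s^\perp)$ for an open set of regular $s$. By Section~\ref{idealsec}, $\fk$ contains the ideal $\fj$ of $(\fh_\phi)_x$. In types I--III this finishes the proof.

In types IV and V we use Proposition~\ref{family}(d). Since $\fj$ is a parallel ideal, the curvatures of $\nabla^{nc}+A$ and $\nabla^{nc}$ agree modulo $\fj$, and so do all their covariant derivatives. Those of $\nabla^{nc}$ span $\fh$ at $x$, because $c$ is analytic. So $\fk+\fj=(\fh_\phi)_x$, and again $\fk=(\fh_\phi)_x$.
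\end{proof}

Corollary~\ref{pairs} follows from \eqref{LL} and Theorem~\ref{constrank}. Indeed, at a regular point $S^2_0\cE_x$ contains tensors of every rank $r\leq e$, except that a trace-free tensor of rank one requires a lightlike vector.

\subsection{Smooth conformal structures}

\begin{proof}[Proof of Theorem~\ref{values}(2)]
In type III the family is analytic, and the proof of Theorem~\ref{constrank} did not use the analyticity of $c$. So that proof provides $g'$.

In the other types, Lemma~\ref{taylor} gives a homogeneous polynomial $\psi$ of degree $n+d$ with $\cO(g_\psi)_x=B$. Let $\chi$ be a function of the variables on which $\phi$ may depend, supported in the open unit ball and equal to $1$ near the origin. Put $\phi=\chi(y/\varepsilon)\psi$. The $d$-jet of $\phi$ tends to zero with $\varepsilon$.

If $e\geq2$, let $Z_\varepsilon$ be the closed coordinate ball of radius $\varepsilon$ about $x$, and put $M'=M$. If $e=1$, let $Z_\varepsilon$ be the closed solid cylinder of radius $\varepsilon$ about a fixed short segment of the $y^n$-axis centred at $x$. In this case let $M'$ be $M$ with the two end faces of the cylinder removed. In both cases $M'$ is connected. By Proposition~\ref{family}(e), the metric $g_\phi$ on $Z_\varepsilon\cap M'$ and the metric $g$ elsewhere combine to a smooth metric $g'$ on $M'$, and $\cO'_x=B$.

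The holonomy algebra of $g'$ is contained in a conjugate of $\fh$. In type I this is trivial. In type II it holds because $[g']$ is the conformal structure of a generic distribution on $M$. In types IV and V, the isometry $\Phi$ and the form $A$ extend to $M'$ by the identity and by zero, so the Ambrose--Singer theorem applies.

Conversely, fix a base point outside $Z_0=\bigcap_\varepsilon Z_\varepsilon$. At this point $\hol(M,c)$ has a basis consisting of curvature values transported along finitely many paths. Since $\dim Z_0\le1$ and $n\geq4$, a small perturbation makes these paths avoid $Z_0$, and we still have a basis. For small $\varepsilon$ the paths then avoid $Z_\varepsilon$, so this basis lies in the holonomy algebra of $g'$. Hence the two holonomy algebras have the same dimension and are conjugate. Finally, $g'_x=g_x$ and $\cE'_x=\cE_x$ by Proposition~\ref{family}(a).
\end{proof}

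\begin{Example}
Let $\spin(3,4)_\cH$ be the stabiliser in $\spin(3,4)$ of a totally lightlike $4$-plane that is considered in \cite[Section~5.2]{LL}. It has $e=1$ and is of type V. As recalled there, it is the holonomy algebra of an analytic obstruction-flat conformal structure from \cite{ALN}. Leistner and Lischewski remarked that they knew no explicit example with holonomy in this algebra and $\rk\cO=1$. By Theorem~\ref{field}, there are analytic structures with holonomy exactly $\spin(3,4)_\cH$ and $\rk\cO\equiv1$. Locally, their obstruction tensor can be any nowhere vanishing analytic divergence-free section of $S^2\cE$.
\end{Example}

\end{document}
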